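# Ball Lightning confronts the axion quark nugget proposal: bounds independent of the capture cross section

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhitnitsky has identified ball lightning (BL) with small antimatter fragments of axion quark nuggets (AQN), using order of magnitude estimates of its size, life time and rate. These estimates rest on an uncertain capture cross section. We replace them with inequalities from which that cross section drops out, and the conclusion is reversed. We show that an extended positron cloud radiates no more than a thin layer around the core. A typical fragment therefore cannot have both the 6 keV temperature invoked for the size of BL and the observed 10 s life time. At 6 keV it burns for more than four hours, and to burn in 10 s it must be hotter than 34 keV. Every kilojoule available to light the ball comes with at least 4.5 Gy of X rays at 1 m. Weaker bounds hold without the AQN spectrum. A fragment that burns steadily for 9 s falls at least 170 m if every collision annihilates, and no annihilation probability lets it both stay in a room and cross a window in the proposed way. We also bound the fraction of fragments that stop near the ground, and suggest a test on a pane of glass already studied. These results concern the BL interpretation, not AQN dark matter itself.

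## 1. Introduction

The source of energy of ball lightning is unknown. Zhitnitsky [1] proposed that it is antimatter supplied by dark matter. A nugget crossing a thundercloud sheds a fragment, denoted AQN$_s$, which slows down and annihilates air. The absorption length of its X rays is identified with the size of the ball, and its burning time with the life time. Both agree with observation in the estimates of [1], and the same parameters have since been applied to other atmospheric phenomena [2, 3].

The main uncertainty is the rate at which the fragment captures air. The goal of this work is to test the proposal without knowing that rate. This is possible because the capture rate is tied to the observed power, and because the same collisions cause both burning and drag.

### 1.1. Brief overview of the observations

We use the following features of BL.

(i) The typical diameter is 28 cm, the life time 9 s and the speed 4 m/s. Energies range from 0.16 kJ to 1.6 MJ. Ref. [1] adopts these values from [4], along with a visible power of about 100 W. Ref. [6] quotes a few watts.

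(ii) The brightness is roughly steady [5].

(iii) BL occurs in rooms and aircraft, where it can move level. Jennison watched a 20 cm ball pass 50 cm from him at constant height [7].

(iv) BL can cross a window. One pane was left with a 0.24 mm cavity [8].

(v) Witnesses are usually unharmed. Radiation-like injuries have been reported, but as exceptions [6, 10]. Of 41 cases reported by scientists and trained observers, two involved medical effects [9].

### 1.2. Brief overview of earlier work

Antimatter was suggested as the fuel of BL by Ashby and Whitehead [11]. The radiation hazard of nuclear models is an old concern [10, 12], and Ralston [6] estimates a lethal dose for a source of MeV electrons. Such estimates assume penetrating radiation. They do not settle the AQN proposal, whose radiation is meant to be absorbed inside the ball.

The emission of a plane positron layer was computed by Forbes and Zhitnitsky [13]. Flambaum and Samsonov studied the cloud of large nuggets numerically [14] and proposed a different emissivity [15]. Our drag law is Epstein's [16] at low speed. Eliminating the cross section between drag and mass loss is a standard device of meteor physics [17], and the slowing of antimeteorites was discussed in [18]. Appendix A uses a first-integral comparison of the Keller–Osserman type [19]. To our knowledge, the bounds obtained below are new.

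Sect. 2 states the assumptions. Sect. 3 contains the main results, Sect. 4 treats the event rate, and Sect. 5 discusses tests and limitations. The longer derivations are in the Appendices.

## 2. The fragment model

### 2.1. The core and the electrosphere

We set $\hbar=c=k_B=1$, so that $1\ {\rm keV}^{-1}=1.973\cdot10^{-8}$ cm and $1\ {\rm keV}^2=243.4$ W. Following [1], a fragment that radiates a total energy $E$ has core radius

$$R=10^{-8}\,{\rm cm}\,\left(\frac{E}{100\ {\rm kJ}}\right)^{1/3}.\tag{1}$$

The benchmark of [1–3] is baryon charge $10^{15}$, $E=100$ kJ, life time $\tau=10$ s, power $P=10$ kW and temperature $T=6$ keV.

The core is surrounded by positrons of mass $m$ in mean field equilibrium, and the fragment as a whole is negatively charged. We treat this electrosphere as in [1, 13]. The radiation comes from a Boltzmann layer that begins at density $n_0=(mT)^{3/2}$, and the emission per unit volume is proportional to $n^2$. For a plane surface the density is

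$$n_{\rm pl}(z)=\frac{T}{2\pi\alpha(z+\bar z)^2},\qquad \bar z^{-1}=\sqrt{2\pi\alpha}\;m\left(\frac Tm\right)^{1/4}.\tag{2}$$

The emitted flux and its spectrum are

$$F=\frac{16}{3\pi}\alpha^{5/2}T^4\left(\frac Tm\right)^{1/4},\qquad \frac{dF}{d\omega}\propto(1+x)e^{-x}h(x),\qquad x=\frac\omega T,\tag{3}$$

where $h(x)=h_1+12\max(0,-\ln x)$ and $h_1=17+12\ln2\approx25.3$.

### 2.2. Collisions with air

In [1] the fragment captures molecules within a radius $R_{\rm eff}\approx10^{-6}$ cm. This is smaller than the mean free path in air, so the flow is free-molecular.

We treat the fragment as a sphere whose collision cross section $\sigma(t)$ is an arbitrary function of time. A constant fraction $\kappa$ of the incident molecules annihilates, and the rest are reflected specularly. The life time estimate of [1] takes this fraction to be of order one. Emission is isotropic in the rest frame of the fragment, the air is at rest, and the forces are drag and gravity.

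## 3. The proposal confronts the observations

### 3.1. Temperature. Size versus life time

The value $T=6$ keV in [1] comes from a heat balance with the same radius on the heating and cooling sides, so that the radius cancels. The life time is then computed with the capture radius $R_{\rm eff}\approx100R$. The two estimates are compatible only if a sphere of radius $R_{\rm eff}$ radiates the flux (3).

Appendix A shows that it does not. For $T\ge6$ keV and any outer radius of the cloud above $2R+4\cdot10^{-8}$ cm,

$$P\le4\pi a^2F\approx2.6\ {\rm W}\left(\frac{a}{10^{-8}\,{\rm cm}}\right)^2\left(\frac{T}{6\ {\rm keV}}\right)^{17/4},\qquad a=R+5\cdot10^{-9}\,{\rm cm}.\tag{4}$$

A cooler fragment radiates less still. For $E=100$ kJ we have $a=1.5\cdot10^{-8}$ cm, and therefore

$$T\le6\ {\rm keV}\ \Rightarrow\ \tau\ge1.7\cdot10^4\ {\rm s},\qquad\qquad P=10\ {\rm kW}\ \Rightarrow\ T\ge34\ {\rm keV}.\tag{5}$$

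Neither $\sigma$ nor $\kappa$ appears. Setting $a=R$ gives $T=42$ keV, which we use for illustration.

We add four remarks.

1. For $T\ge34$ keV, at least 60% of the power lies above 20 keV (Appendix B). The attenuation length of such photons in air exceeds 10 m. The soft part of the spectrum can still produce a central glow, but most of the energy is absorbed far outside the ball.
2. The burning history does not matter. In 10 s the benchmark fragment can emit at most 59 J at $T\le6$ keV, which is $6\cdot10^{-4}$ of its energy.
3. The conflict covers all observed energies. The lower bound on $\tau$ at 6 keV increases with $E$, and is already about 160 s at $E=0.16$ kJ.
4. The result is insensitive to the normalization of (3). A tenfold larger emissivity lowers $T$ only by a factor 1.7.

### 3.2. The radiation dose

Let $\mu$ and $\mu_{\rm en}$ be the attenuation and energy absorption coefficients of air, of density $\rho=1.205\cdot10^{-3}\,{\rm g/cm^3}$. We measure exposure by the air kerma $K$, the energy that photons give to a unit mass of air. Counting only unscattered photons gives

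$$\dot K(r)\ge\frac1{4\pi r^2}\int k_r(\omega)\,dP,\qquad k_r(\omega)=\frac{\mu_{\rm en}}\rho\,e^{-\mu r}.\tag{6}$$

We obtain three bounds, which assume progressively less about the spectrum. They are proved in Appendix B.

**(a) The AQN spectrum at any $T\ge6$ keV.** Let $P_b$ be all the power below 6 keV, plus the power of harder photons that interact within 14 cm. The light of the ball, whether direct or secondary, cannot exceed $P_b$. Then

$$\dot K(1\,{\rm m})\ge4.5\ \frac{\rm Gy}{\rm s}\cdot\frac{P_b}{1\ {\rm kW}}.\tag{7}$$

**(b) A general thermal emitter.** Suppose that $P\ge10$ kW and that:

- the absorption cross section is at most $\pi(a+1/\omega)^2$ with $a\le1.7\cdot10^{-8}$ cm, that of a black sphere with an allowance for diffraction;
- the function $\omega^{1/2}e^{\omega/T}dP/d\omega$ is non-decreasing, and the power above 20 MeV is negligible.

The monotonicity condition holds for (3), for a black body, and for any absorption cross section that falls no faster than $\omega^{-5/2}$. Then

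$$\dot K(1\,{\rm m})\ge1\ \frac{\rm Gy}{\rm s}\cdot\frac{P}{10\ {\rm kW}}.\tag{8}$$

**(c) Any X or $\gamma$ ray spectrum below 20 MeV.** Suppose only that a fraction $1/e$ or more of the power travels 10 cm in normal air without interacting. This expresses the mechanism by which [1] explains the size of the ball. Then

$$\dot K(0.5\,{\rm m})\ge1\ \frac{\rm Gy}{\rm s}\cdot\frac{P}{10\ {\rm kW}}.\tag{9}$$

For the benchmark fragment the actual values are much larger. The power-weighted mean $\bar k$ of $k_{1\rm m}$ is at least $0.24\ {\rm cm^2/g}$ at 42 keV, and at least $0.49\ {\rm cm^2/g}$ at 6 keV. Over the life of the ball these give at least **190 Gy** and **390 Gy** at 1 m. At 42 keV the kerma exceeds 7 Gy even at 3 m.

A ball that merely passes by is also dangerous. Take a straight pass at speed $v$ with closest distance $b$. Integrate (6) over the part of the track within 1 m, where $k_r\ge k_{1\rm m}$:

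$$K\ge\frac{P\bar k}{2\pi bv}\arccos\left(\frac b{1\ {\rm m}}\right).\tag{10}$$

For the benchmark fragment at 42 keV, with $b=50$ cm and $v=4$ m/s, this is 20 Gy.

These numbers should be read as follows.

1. Photons above 6 keV reach the basal layer of bare skin, at 70 μm, with more than 80% of their intensity. The thresholds are about 2 Gy for transient reddening, 6 Gy for the main erythema and 18 Gy for moist desquamation [21]. Severe burns would be the normal result of a close encounter, contrary to item (v).
2. Even with perfect conversion into light, a 100 W ball gives 4 Gy at 1 m in 9 s, by (7).
3. In [1] the light comes from excited but unheated air. The measured efficiency of air fluorescence in its main bands, 290–430 nm, is below $10^{-4}$ [22]. At that efficiency a single watt of light implies 45 Gy/s at 1 m.

### 3.3. Slowing down and falling

Let $M$ be the mass of the fragment and $\Gamma=-\dot M/M$ its fractional burning rate. Appendix C shows that at every speed, subsonic or hypersonic,

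$$\dot{\mathbf v}=\mathbf g-\frac{\beta}{\kappa}\,\Gamma\,\mathbf v,\qquad1\le\beta\le\frac43.\tag{11}$$

The cross section has cancelled, and so has the density of the air. Write $p=4/(3\kappa)$, and suppose that the fragment is not initially rising.

**Survival.** The downward velocity stays non-negative, so $\dot v\ge-p\Gamma v$. Integration gives

$$\frac M{M_0}\le\left(\frac v{v_0}\right)^{3\kappa/4}.\tag{12}$$

For $\kappa=1$, slowing from 300 km/s to 10 m/s leaves less than $5\cdot10^{-4}$ of the fuel. The baryon charge therefore cannot be held constant during stopping, as it is in [1].

**Fall.** Let $u$ be the downward velocity. Solving the linear equation (11) and using $\beta/\kappa\le p$ gives

$$u(t)\ge g\int_0^t\left[\frac{M(t)}{M(t')}\right]^pdt'.$$

Steady brightness, item (ii), means that $M$ decreases linearly. If the fuel lasts at least a time $\tau$, then $M(t)/M(t')\ge(\tau-t)/(\tau-t')$. The descent during that time satisfies

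$$\Delta z\ge g\int_0^\tau dt'\int_{t'}^\tau\left(\frac{\tau-t}{\tau-t'}\right)^pdt=\frac{g\tau^2}2\cdot\frac{3\kappa}{4+3\kappa}.\tag{13}$$

The bound is approached by a fragment that starts at rest, stays well below the speed of sound, and burns out at $\tau$.

For $\tau=9$ s the descent is at least 170 m at $\kappa=1$, and 27 m at $\kappa=0.1$. A ball that remains in a room 3 m high requires

$$\kappa\lesssim0.01.\tag{14}$$

Two remarks follow.

1. Ref. [1] argues that the ball floats because its mean density equals that of air. However, the glowing air is not attached to the core, which is supported only by drag.
2. The burning law of [3] corresponds to $M\propto(1-t/\tau)^3$. This replaces $p$ by $3p$, and still gives 79 m at $\kappa=1$.

### 3.4. Passage through glass

A small $\kappa$ would allow the fragment to float, but it conflicts with item (iv). As in [1], we take the fragment to collide with all the glass along its path, with the same $\sigma$ as in air. We apply the collision law of Appendix C to the hot melt, whose mean molecular speed is at least the value $\bar c$ in air.

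The horizontal velocity in the pane then obeys $dv_x/dx\le-\sigma\rho_{\rm gl}\bar c/M$. Since $M$ only decreases, crossing a pane of thickness $d$ requires an entry speed

$$v\ge\frac{\sigma\rho\bar c}M\,\ell,\qquad\ell\equiv\frac{\rho_{\rm gl}\,d}\rho.$$

For $d=2$ mm and $\rho_{\rm gl}=2.3\ {\rm g/cm^3}$ we have $\ell=3.8$ m. The same ratio $\sigma/M$ fixes the settling speed in air, $u_s=3Mg/(4\sigma\rho\bar c)$. Eliminating it, we arrive at

$$u_s\,v\ge\tfrac34\,g\ell\approx28\ {\rm m^2/s^2}.\tag{15}$$

This relation contains no parameter of the fragment. A fragment that can cross a window at 4 m/s has a settling speed of at least 7 m/s.

Alternatively, steady burning that ends within a time $\tau$ implies $\Gamma=\kappa\sigma\rho\bar c/M\ge1/\tau$. Crossing then requires $\kappa\ge\ell/(v\tau)\approx0.1$, ten times the limit (14).

### 3.5. Summary

| Feature | Estimate in [1] | This work |
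|---|---|---|
| Temperature at 10 kW | 6 keV | at least 34 keV |
| Life time at 6 keV | about 7 s | more than 4 h |
| Absorption length | 10 cm | over 10 m for 60% of the power |
| Effect on surroundings | little damage | at least 4.5 Gy at 1 m per kJ in the ball |
| Motion for $\kappa=1$ | horizontal | falls at least 170 m in 9 s |
| Crossing a window | natural | incompatible with floating |

The first four rows use no collision model, and the last two use no emission model. The proposal thus fails for two independent reasons, and neither is removed by adjusting $\sigma$ or $\kappa$.

## 4. Frequency of appearance

The rate in [1], $4\cdot10^{-4}\ {\rm km^{-2}yr^{-1}}$, assigns one BL to each nugget that hits a storm. However, a floating fragment is seen near the ground only if it stops there. This probability can also be bounded without knowing $\sigma$.

Let $X(z)$ be the vertical column of air between the ground and height $z$. A fragment is born at height $z_0$ and travels straight, at an angle $\theta$ to the downward vertical. It stops after a column $\Lambda$, which we take to be independent of $\theta$. It stops below height $z_1$ only if

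$$\frac{X(z_0)-X(z_1)}\Lambda\le\cos\theta\le\min\left(1,\frac{X(z_0)}\Lambda\right).$$

This interval is longest at $\Lambda=X(z_0)$, where its length is $X(z_1)/X(z_0)$. For an isotropic flux through a horizontal surface, the probability density of $\cos\theta$ is at most 2. Hence, for any distribution of fragment sizes and ranges,

$${\rm Prob}\le\frac{2X(z_1)}{X(z_0)}\approx0.08\left(\frac{z_1}{100\ {\rm m}}\right).\tag{16}$$

The numerical value uses $z_0=3$ km and a scale height of 8 km.

With one fragment per nugget, the rate is at most $3.2\cdot10^{-5}(z_1/100\,{\rm m})\ {\rm km^{-2}yr^{-1}}$. The observational lower limit used in [1], taken from [23], is $4\cdot10^{-6}\ {\rm km^{-2}yr^{-1}}$. The hundredfold margin disappears at $z_1\approx12$ m. This is not an exclusion, since a nugget could shed several fragments.

## 5. Concluding comments and future developments

### 5.1. Possible tests

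Item (v) rests on eyewitness reports rather than medical follow-up, so an instrumental test is desirable. The pane of [8] offers one.

Half of (10), describing the approach alone, gives the kerma at the face of the glass at distance $b$ from the cavity. For the benchmark fragment at 4 m/s it exceeds 700 Gy at $b=1$ cm, and the bound falls roughly as $1/b$. Irradiated glass retains defects that can be measured by electron paramagnetic resonance [24]. After allowing for fading, the absence of such a halo would exclude the benchmark fragment for that event.

If fragments exist, (5) also shows how to search for them. They are hard X ray transients, with most of their power above 20 keV. The same applies to the larger fragments of [3]: there $P\propto R^2$, so (4) again gives $T\ge34$ keV in sea level air.

### 5.2. What is and is not excluded

Under the assumptions of Sect. 2, AQN fragments cannot account for typical ball lightning. The limits of this statement are as follows.

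- A very dim ball that converts X rays into light efficiently would evade the dose argument. It would remain subject to (13) and (15).
- An additional force could evade (13). For $\kappa=1$ it would have to cancel the changing weight to about 2% on average, even inside a metal cabin.
- Eq. (15) would not apply if the fragment cleared a channel in the glass before entering it. Eqs. (4)–(14) do not depend on this.
- Rare events with radiation injuries are not excluded, and we make no claim about the parent nuggets as dark matter.

## Appendix A. The radiating area of a spherical electrosphere

Let $\psi(r)$ be the local chemical potential of the positrons and $\Pi(\psi)$ their pressure, so that $n=d\Pi/d\psi$. The cloud ends at a radius $r_e$, where the density and pressure are $n_e$ and $\Pi_e$. Poisson's equation reads

$$\psi''+\frac2r\psi'=4\pi\alpha n.$$

The charge inside every radius is negative, so $\psi'\le0$ and hence $\psi''\ge4\pi\alpha n$. Multiplying by $-\psi'$ and integrating from $r$ to $r_e$ gives

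$$\psi'^2\ge8\pi\alpha(\Pi-\Pi_e).\tag{A1}$$

**The Boltzmann layer.** Let $n=n_0$ at radius $r_0$, and put $z=r-r_0$ and $z_e=r_e-r_0$. In this layer $\Pi=nT$ and $\psi'=Tn'/n$. With $\gamma^2=8\pi\alpha/T$, (A1) becomes

$$-n'\ge\gamma n\sqrt{n-n_e}\ge\gamma(n-n_e)^{3/2}.$$

The outer inequality says that $(n-n_e)^{-1/2}$ grows at a rate of at least $\gamma/2$. Its initial value is at least $n_0^{-1/2}=\gamma\bar z/2$. Therefore

$$n(z)\le n_{\rm pl}(z)+n_e.$$

The first inequality bounds the edge density:

$$z_e\le\int_{n_e}^\infty\frac{dn}{\gamma n\sqrt{n-n_e}}=\frac\pi{\gamma\sqrt{n_e}}\quad\Rightarrow\quad n_e\le\frac{\pi^2}4\cdot\frac{T}{2\pi\alpha z_e^2}.$$

Since emission is proportional to $n^2$, the power is $P=4\pi a_*^2F$, where

$$4\pi a_*^2=\frac{\int n^2dV}{\int_0^\infty n_{\rm pl}^2dz}.$$

We use the elementary integrals

$$\int_0^\infty\frac{dz}{(z+\bar z)^4}=\frac1{3\bar z^3},\qquad\int_0^\infty\frac{(r_0+z)^2dz}{(z+\bar z)^4}=\frac{r_0^2+r_0\bar z+\bar z^2}{3\bar z^3}.$$

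The volume of the cloud is at most $4\pi r_e^3/3$. The triangle inequality for $(\int n^2dV)^{1/2}$ then gives

$$a_*\le\sqrt{r_0^2+r_0\bar z+\bar z^2}+\frac{\pi^2}4\frac{(r_e\bar z)^{3/2}}{z_e^2}.$$

The first term is at most $r_0+\bar z$. If $z_e\ge\max(r_0,50\bar z)$, the second is at most $7\bar z\sqrt{\bar z/z_e}\le\bar z$. Hence

$$a_*\le r_0+2\bar z.\tag{A2}$$

**The degenerate layer.** Between $R$ and $r_0$ we have $\Pi_e/\Pi\le n_e/n_0<10^{-3}$, so $\Pi_e$ is negligible. At fixed $\psi$, thermal and relativistic corrections only increase the pressure. Thus $\Pi\ge2(2m)^{3/2}\psi^{5/2}/(15\pi^2)$, and (A1) gives

$$r_0-R\le\int_{\psi_0}^\infty\frac{d\psi}{\sqrt{8\pi\alpha\Pi}}\le8.8\cdot10^{-9}\,{\rm cm}\left(\frac{\rm keV}{\psi_0}\right)^{1/4},$$

where $\psi_0=\psi(r_0)$.

At $T=6$ keV the density $n_0$ has Fermi energy 28 keV, and the thermal correction lowers the chemical potential by about 1 keV. So $\psi_0\ge26$ keV, and it is larger at higher $T$. For $T\ge6$ keV we therefore have $r_0-R\le3.9\cdot10^{-9}$ cm, while (2) gives $\bar z\le5.5\cdot10^{-10}$ cm.

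The condition on $z_e$ holds whenever $r_e\ge2R+4\cdot10^{-8}$ cm, and (A2) then yields (4). Below 6 keV both thicknesses grow only as $T^{-1/4}$, so the bound on $P$ continues to fall with $T$.

## Appendix B. The dose bounds

### B.1. Input

Let $W(x)$ be the fraction of the power (3) above $\omega=xT$, and put $U(x)=2-(2+x)e^{-x}$. Integration gives

$$W=\frac{h_1(2+x)e^{-x}}N\quad(x\ge1),\qquad W=1-\frac1N\left[h(x)U(x)+12\int_0^x\frac{U(y)}y\,dy\right]\quad(x\le1).$$

The last integral is $x-x^3/18+x^4/48-x^5/200+\dots$, and continuity at $x=1$ fixes $N=62.2$. In particular $W(20/34)=0.60$.

The air coefficients below are from [20], in ${\rm cm^2/g}$. The values of $k_{1\rm m}$ are rounded down.

| $\omega$ (keV) | 6 | 8 | 10 | 15 | 20 |
|---|---|---|---|---|---|
| $\mu/\rho$ | 23.41 | 9.921 | 5.120 | 1.614 | 0.778 |
| $\mu_{\rm en}/\rho$ | 22.70 | 9.446 | 4.742 | 1.334 | 0.539 |
| $k_{1\rm m}$ | 1.35 | 2.85 | 2.55 | 1.09 | 0.49 |
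| $W$ at $T=6$ keV | 0.449 | 0.358 | 0.282 | 0.150 | 0.077 |
| $W$ at $T=42$ keV | 0.861 | 0.826 | 0.793 | 0.719 | 0.655 |

Between 6 keV and 20 MeV, the same tables give

$$k_{1\rm m}\ge0.013\ {\rm cm^2/g},\qquad\frac{\mu_{\rm en}}\mu\,e^{-\mu\cdot1\,{\rm m}}\ge0.057.\tag{B1}$$

The function $k_{1\rm m}$ has a single maximum between 6 and 20 keV. Its minima on the four intervals of the table are therefore 1.35, 2.55, 1.09 and 0.49. Weighting these by the differences of $W$ gives, in ${\rm cm^2/g}$,

$$\bar k(6\ {\rm keV})\ge0.123+0.194+0.144+0.036>0.49,$$

$$\bar k(42\ {\rm keV})\ge0.047+0.084+0.081+0.031>0.24.$$

At $r=3$ m the minima on the last three intervals are 0.26, 0.74 and 0.40. They give a mean above 0.088 at 42 keV, hence more than 7 Gy for 100 kJ.

### B.2. Bound (a)

Normalize the spectrum at $T\ge6$ keV and the spectrum at $T=6$ keV so that they agree at $\omega=6$ keV.

The logarithmic slope of $(1+x)e^{-x}$ is $-x^2/(1+x)$, which decreases with $x$. For $x'<x$ we also have

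$$\frac{h(x')}{h(x)}\le1+\frac{12}{h_1}\ln\frac x{x'},$$

with equality at $x=1$. Two facts follow. Below 6 keV, the hotter spectrum does not exceed the cooler one. Above 6 keV, it is at least the cooler one divided by $1+0.474\ln(\omega/6\,{\rm keV})$.

Let $I$ be the integral of $k_{1\rm m}\,dP$ above 6 keV, and let $P_<$ be the power below 6 keV. Evaluating the divisor at the top of each interval gives

$$\frac I{P_<}\ge\frac1{0.551}\left(\frac{0.123}{1.137}+\frac{0.194}{1.243}+\frac{0.144}{1.435}+\frac{0.036}{1.571}\right)\ge0.70\ {\rm cm^2/g}.$$

A harder photon interacts within $r_b=14$ cm with probability at most $\mu r_b$. By (B1),

$$\frac{k_{1\rm m}}{\mu r_b}\ge\frac{0.057}{\rho r_b}>3.3\ {\rm cm^2/g}.$$

Hence $P_b\le I/0.70+I/3.3$, so $I\ge0.57\ {\rm cm^2/g}\cdot P_b$. Dividing by $4\pi(100\ {\rm cm})^2$ gives (7). Heating the air lowers its density, which only strengthens this bound.

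### B.3. Bound (b)

Kirchhoff's law gives $dP/d\omega=\sigma_{\rm abs}\,\omega^3/[\pi^2(e^{\omega/T}-1)]$. The assumed limit on $\sigma_{\rm abs}$ implies

$$P\le\frac{\pi^3}{15}a^2T^4+\frac{4\zeta(3)}\pi aT^3+\frac\pi6T^2.$$

At $a=1.7\cdot10^{-8}$ cm and $T=2$ keV the right side is 9.1 kW. Thus $T>2$ keV, and $\omega^{1/2}e^{\omega/2\,{\rm keV}}dP/d\omega$ is non-decreasing.

Compare the spectrum with $\omega^{-1/2}e^{-\omega/2\,{\rm keV}}$, matched at 6 keV. The spectrum lies below this curve for $\omega<6$ keV and above it for $\omega>6$ keV. The share of the 6–10 keV band in the power below 10 keV is therefore at least

$$\frac{{\rm erf}\sqrt5-{\rm erf}\sqrt3}{{\rm erf}\sqrt5}>0.0127.$$

The mean of $k_{1\rm m}$ below 10 keV is then at least $1.35\cdot0.0127>0.013\ {\rm cm^2/g}$. Above 10 keV the same bound holds by (B1). Inserting it in (6) gives (8).

### B.4. Bound (c)

Let $f$ be the fraction of the power carried by photons with $\mu/\rho\le150\ {\rm cm^2/g}$, that is, above about 3.1 keV. The other photons survive 10 cm with probability below 0.165. The hypothesis gives $f+0.165(1-f)\ge1/e$, so $f\ge0.242$.

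For the first group, [20] gives $k_{0.5\rm m}\ge0.013\ {\rm cm^2/g}$. The values at the two ends of the range are 0.017 and 0.0131, and they are larger in between. Inserting $0.242\cdot0.013\ {\rm cm^2/g}$ in (6) at $r=50$ cm gives (9).

## Appendix C. Drag and burning in a Maxwellian gas

Let $\mathbf w$ be the molecular velocity, Gaussian with variance $s^2$ in each component. Define $G(v)=\langle|\mathbf v-\mathbf w|\rangle$, so that $G(0)=\bar c=s\sqrt{8/\pi}$.

Each annihilated baryon removes one antibaryon, which gives

$$\dot M=-\kappa\sigma\rho\,G.\tag{C1}$$

An absorbed molecule transfers its momentum relative to the fragment. A molecule reflected specularly from a sphere transfers the same amount on average. Isotropic emission does not change the velocity. Therefore

$$M(\dot{\mathbf v}-\mathbf g)=-\sigma\rho\,\langle|\mathbf v-\mathbf w|(\mathbf v-\mathbf w)\rangle=-\sigma\rho\,(G\,\mathbf v+s^2\nabla G)\equiv-\beta\sigma\rho\,G\,\mathbf v,\tag{C2}$$

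where we integrated by parts in $\mathbf w$, and $\beta=1+s^2G'/(vG)$.

As a function of $\mathbf v$, $G$ is convex and rotationally symmetric. Hence $G'\ge0$ and $G\ge\bar c$, which gives $\beta\ge1$.

For the upper bound, recall that the Coulomb potential of a positive spherical distribution is largest at its centre. Thus

$$\nabla^2G=2\langle|\mathbf v-\mathbf w|^{-1}\rangle\le2\langle|\mathbf w|^{-1}\rangle=\frac{\bar c}{s^2}.$$

Integrating over a ball of radius $v$ gives $s^2G'\le v\bar c/3\le vG/3$. Hence $\beta\le4/3$, with equality as $v\to0$.

Eliminating $\sigma\rho G$ between (C1) and (C2) gives (11).
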